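\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\join}{\mathbin{\vee}}
\newcommand{\disj}{\mathbin{\sqcup}}

\title{Edge weights and connected graphs of maximum\\ signless Laplacian spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which connected graphs of given order and size have the largest signless
Laplacian spectral radius? Such graphs, called $Q$-maximal, are known to be
threshold graphs. Wang, Ge, Gong and Yuan recently showed that their creation
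words have at most three zero--one block pairs, and that the quasi-star is
$Q$-maximal when $n\ge5$ and $n-1\le m<(n^2+10n-8)/8$.

We give a short, self-contained proof of both theorems. We first recast the
scalar equation of those authors as a sum of explicit weights, one for each
edge. Moving edges then changes the spectral radius in the same direction as
the total weight. Three lemmas on the creation word follow by comparing
weights, and they imply the bound on the number of block pairs. The only
spectral estimate needed is a row-sum bound. The quasi-star theorem uses just
two of the three lemmas, and its proof also lists all the extremal graphs in
that range.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph with adjacency matrix $A(G)$ and diagonal
degree matrix $D(G)$. We write $\rho(G)$ for the largest eigenvalue of the
\emph{signless Laplacian} $Q(G)=D(G)+A(G)$. For $n\ge2$ and
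$n-1\le m\le\binom n2$, let $\mathcal C_{n,m}$ consist of the connected graphs
with $n$ vertices and $m$ edges. The members of $\mathcal C_{n,m}$ on which
$\rho$ is largest are called \emph{$Q$-maximal}.

Questions of this kind were first studied for the adjacency matrix. Without
the requirement of connectedness, the answer was conjectured by Brualdi and
Hoffman~\cite{BH} and proved by Rowlinson~\cite{Row}. The connected version is
due to Brualdi and Solheid~\cite{BS}, and a recent preprint of
Stevanovi\'c~\cite{Ste} gives a computer-assisted solution.

For the signless Laplacian, Fan, Tam and Zhou~\cite{FTZ} treated bicyclic
graphs, and Chang and Tam~\cite{CT} reached $m\le2n-3$. Zhang, Jin, Wang, Yang
and Zhang~\cite{ZJWYZ} covered $m\le rn-r(r+1)/2$ for $n>30r$. Wang, Ge, Gong
and Yuan~\cite{WGGY} enlarged this range and obtained a structure theorem valid
for all $n$ and $m$. Their two theorems are the subject of this paper.

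We first describe the graphs that are extremal in the sparse range. Write
$\join$ for the join and $\disj$ for the disjoint union. Exactly one pair of
integers satisfies
\[
 m=\binom n2-\binom{j+1}2+j',\qquad 1\le j'\le j\le n-1 .
\]
The \emph{quasi-star} and, when $j'=3$ and $n\ge5$, its companion are
\[
 S_{n,m}=K_{n-j-1}\join\bigl(K_{1,j'}\disj(j-j')K_1\bigr),\qquad
 S^\triangle_{n,m}=K_{n-j-1}\join\bigl(K_3\disj(j-2)K_1\bigr).
\]
In the second case $m\ge n-1\ge4$ forces $j\le n-2$, so the companion is
connected.

Both are \emph{threshold graphs}, that is, they have no induced $2K_2$, $P_4$
or $C_4$. The starting point is the following known fact, whose short proof is
recalled in Section~\ref{sec:prelim}.

\begin{lemma}[\cite{FTZ,TFZ}]\label{lem:threshold}
All $Q$-maximal graphs are threshold graphs.
\end{lemma}

A connected threshold graph is described by its creation word
$0^{a_1}1^{b_1}\cdots0^{a_k}1^{b_k}$, in which all exponents are positive. As
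in~\cite{WGGY}, we call $k$ its \emph{character}.

\begin{theorem}[{\cite[Theorem 1.2]{WGGY}}]\label{thm:main1}
If $G$ is $Q$-maximal in $\mathcal C_{n,m}$, then $G$ is a threshold graph and
its character is at most three.
\end{theorem}

The second theorem is \cite[Theorem 1.3]{WGGY}, with the added statement that
there are no other extremal graphs.

\begin{theorem}\label{thm:main2}
Suppose that $n\ge5$ and $n-1\le m<(n^2+10n-8)/8$. If $j'\ne3$, then $S_{n,m}$
is the only $Q$-maximal graph in $\mathcal C_{n,m}$. If $j'=3$, then the
$Q$-maximal graphs are exactly $S_{n,m}$ and $S^\triangle_{n,m}$.
\end{theorem}

\begin{remark}
Several ideas are taken from~\cite{WGGY}: the invariant and the telescoping sum
behind Proposition~\ref{prop:identity}, the reduction in
Corollary~\ref{cor:regular}, the pair of opposite exchanges in
Lemma~\ref{lem:defects}, and the splitting of a zero-block with ratio $2$ or
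$3$. All of them are proved below in the form in which they are used.

The simplification comes from three changes. First, the scalar equation is
written edge by edge, so exchanges can be compared by monotonicity. In
particular, one can split across a one-block of length one, a configuration
that needs the long computation of \cite[Lemma~4.1]{WGGY}. Second, a single
swap (Lemma~\ref{lem:swap}) replaces the four rational-function computations of
\cite[Lemma~3.1]{WGGY}. Third, a row-sum bound and the transfer of part of one
column replace the clique-join and test-vector estimates of
\cite[Lemmas~3.7--3.10]{WGGY}. Coronals are not needed.
\end{remark}

Section~\ref{sec:prelim} sets up the weights and the swap.
Section~\ref{sec:structure} states three structural lemmas, from which both
theorems are deduced in Section~\ref{sec:main}. The three lemmas are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

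A \emph{word} $\omega$ is a string of $n\ge2$ zeros and ones that ends in $1$.
Its graph has one vertex for each letter, and each one is joined to all the
letters on its left. These graphs are exactly the connected threshold
graphs~\cite{CH}, and we apply graph terminology and the notation $\rho$ to
words. The first letter has no effect on the graph. The \emph{creation word} of
a graph is the one that begins with $0$, but the competing words constructed
below may begin with either letter. A \emph{factor} is a string of consecutive
letters, and a \emph{block} is a maximal run of equal letters.

Suppose that $\omega$ has $b$ ones. Label the ones $1,\dots,b$ from right to
left, and the zeros $b+1,\dots,n$ from left to right. A \emph{cell} is a pair
$(i,j)$ with $1\le i<j\le n$. Put $t_j=j-1$ for $j\le b$, and for $j>b$ let
$t_j$ be the number of ones to the right of the zero $j$. The edges are then the
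cells $(i,j)$ with $i\le t_j$. We call $t_j$ the \emph{length of column $j$}.
We have
\begin{equation}\label{eq:columns}
 b\ge t_{b+1}\ge\dots\ge t_n\ge1,
\end{equation}
and every integer sequence satisfying \eqref{eq:columns} comes from a word.

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $G$ be $Q$-maximal, and let $x$ be a positive eigenvector for $\rho(G)$.
Suppose that $uv$ is an edge, $u'v$ is a non-edge, and $x_{u'}\ge x_u$.
Replacing $uv$ by $u'v$ does not decrease $x^{\mathsf T}Qx$, and it increases
$(Qx)_{u'}$. By the Rayleigh principle it strictly increases $\rho$, so it must
disconnect the graph.

Take $u'$ with $x_{u'}$ largest. If some $v\ne u'$ were not adjacent to $u'$,
we could apply this replacement to the first edge $vu$ of a shortest path from
$v$ to $u'$, and the graph would stay connected. Hence $G$ has a dominating
vertex. Now an induced $2K_2$, $P_4$ or $C_4$ has edges $uv,u'v'$ and non-edges
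$u'v,uv'$, where we may assume $x_{u'}\ge x_u$. The replacement does not affect
the dominating vertex, so again it leaves the graph connected, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
If the cell $(i,j)$ is an edge of $\omega$, then $\rho(\omega)\ge i+j-1$. In
particular, $\rho(\omega)\ge n$.
\end{lemma}

\begin{proof}
The cells $(i',j')$ with $i'\le i$ and $j'\le j$ form a subgraph
$F=K_i\join(j-i)K_1$. If $M$ is its vertex--edge incidence matrix, then
$Q(F)=MM^{\mathsf T}$. The row of $M^{\mathsf T}M$ indexed by an edge $uv$ has
sum $d_F(u)+d_F(v)\ge i+j-1$. Thus $\rho(\omega)\ge\rho(F)\ge i+j-1$. Finally,
$(1,n)$ is always an edge.
\end{proof}

\subsection{The edge-weight equation}

For $z\ge n$ define
\[
 w_z(i,j)=\frac1{(z-i)(z-i+1)(z-j+2)(z-j+3)},
\]
and let $W_z(\omega)$ be the sum of $w_z(i,j)$ over the edges of $\omega$.

\begin{proposition}\label{prop:identity}
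If $\lambda=\rho(\omega)$, then $2\lambda(\lambda+1)W_\lambda(\omega)=1$.
\end{proposition}

\begin{proof}
Let $x_p>0$ be the coordinate of a Perron vector at the $p$th letter. Cut the
word after $p$ letters, where $0\le p\le n$. Let $L$ be $\lambda$ minus the
number of ones after the cut, and let $R=L-p+2$. Let $V$ be the sum of $x$ over
the ones after the cut, and let $U=V+x_1+\dots+x_p$. Consider what happens when
the cut passes over the $p$th letter.
\begin{itemize}
\item At a zero, the eigenvalue equation is $Lx_p=V$. Here $L$ and $V$ stay
fixed, $R$ falls by $1$, and $U$ rises by $V/L$.
\item At a one, the eigenvalue equation is $Rx_p=U$. Here $R$ and $U$ stay
fixed, $L$ rises by $1$, and $V$ falls by $U/R$.
\end{itemize}
Hence $\kappa=LU+RV>0$ does not depend on the cut. The quotient $U/(\kappa R)$
does not change at a one. Just before the zero $j$ we have $L=\lambda-t_j$ and
$R=\lambda-j+3$, so at this zero the quotient rises by
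\[
 \frac1\kappa\Bigl(\frac{U+V/L}{R-1}-\frac UR\Bigr)=\frac1{LR(R-1)}=c_j,
 \qquad c_j:=\frac1{(\lambda-t_j)(\lambda-j+2)(\lambda-j+3)}.
\]
At the first cut $U=V$, and at the last cut $V=0$. Therefore
\begin{equation}\label{eq:scalar}
 \sum_{j=b+1}^nc_j=\frac1{\lambda(\lambda-n+2)}
   -\frac1{2(\lambda-b+1)(\lambda-b+2)} .
\end{equation}
This is the scalar equation of \cite[Lemma~2.2]{WGGY}. For $j\le b$ define
$c_j$ by the same formula. Since $t_j=j-1$ there, telescoping gives
\[
 \sum_{j=2}^bc_j=\frac1{2(\lambda-b+1)(\lambda-b+2)}-\frac1{2\lambda(\lambda+1)} .
\]
Summing the weights column by column, we obtain
\begin{align*}
 W_\lambda(\omega)
 &=\sum_{j=2}^n\Bigl(\frac1{\lambda-t_j}-\frac1\lambda\Bigr)
     \frac1{(\lambda-j+2)(\lambda-j+3)}\\
 &=\sum_{j=2}^nc_j-\frac1\lambda\Bigl(\frac1{\lambda-n+2}-\frac1{\lambda+1}\Bigr)
  =\frac1{2\lambda(\lambda+1)}.\qedhere
\end{align*}
\end{proof}

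\begin{lemma}\label{lem:compare}
Let $\omega,\omega'$ be words of length $n$, and let $\lambda=\rho(\omega)$.
Then $\rho(\omega')-\rho(\omega)$ and $W_\lambda(\omega')-W_\lambda(\omega)$
have the same sign.
\end{lemma}

\begin{proof}
Each function
\[
 z(z+1)w_z(i,j)=\frac z{z-i}\cdot\frac{z+1}{z+1-i}\cdot\frac1{(z-j+2)(z-j+3)}
\]
is strictly decreasing on $[n,\infty)$. Hence so is $2z(z+1)W_z(\omega')$,
which equals $1$ at $z=\rho(\omega')$ and equals
$W_\lambda(\omega')/W_\lambda(\omega)$ at $z=\lambda$.
\end{proof}

From now on $\lambda$ is the spectral radius of the word being modified, and
$w=w_\lambda$. We use three properties of these weights.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} $w(i,j)$ is strictly increasing in $i$ and in $j$.
\item\label{W2} \emph{Sliding} a cell by $d\ge1$, that is, replacing $(i,j)$ by
the cell $(i-d,j+d)$, does not decrease its weight. The weight is unchanged
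exactly when $d=1$ and $j=i+1$.
\item\label{W3} Identify the cell $(i,j)$ with the unit square
$[L,L+1]\times[R,R+1]$, where $L=\lambda-i$ and $R=\lambda-j+2$. A rectangle
$[x,x']\times[y,y']$ made of $h$ cells has total weight $h/(xx'yy')$.
\end{enumerate}
Indeed, $1/w(i,j)=LR\cdot(L+1)(R+1)$, which gives \ref{W1}. Sliding changes both
$LR$ and $(L+1)(R+1)$ by $d(2+i-j-d)\le0$, which gives \ref{W2}. The weight of a
cell is the integral of $(xy)^{-2}$ over its square, which gives \ref{W3}.

\subsection{Swapping a hill and a valley}

Read a string as a walk in which $0$ is a step up and $1$ is a step down. A
nonempty walk that ends at its initial height is a \emph{hill} if it never goes
below that height, and a \emph{valley} if it never goes above it.

\begin{lemma}\label{lem:swap}
Let $\omega=XPNY$ be a word in which $P$ is a hill and $N$ is a valley, and let
$\omega'=XNPY$. Then $\omega$ and $\omega'$ have the same number of edges, and
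$\rho(\omega')\ge\rho(\omega)$. Equality holds exactly when $X$ is empty,
$P=01$ and $N=10$.
\end{lemma}

\begin{proof}
Let $P$ and $N$ have lengths $2p$ and $2q$. Write $\langle r,s\rangle$ for the
cell formed by the $r$th zero and the $s$th one of the middle factor, counted
from the left. This is the same cell $(i,j)$ in both words, and
$j-i=|X|+r+s-1$. Sliding it by $d$ gives $\langle r+d,s+d\rangle$. The two edge
sets can differ only in such cells, and $\langle r,s\rangle$ is an edge exactly
when its zero precedes its one.

In a hill the $r$th zero precedes the $r$th one, and in a valley it follows it.
So in either word the edges $\langle r,s\rangle$ are obtained from the triangle
$\{r<s\}$ by adding a set $A$ of cells inside $P$ and removing a set $B$ of
cells inside $N$. Passing from $\omega$ to $\omega'$ slides $A$ by $q$ and
slides $B$ back by $p$. Thus the number of edges is preserved, and by \ref{W2}
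the total weight does not decrease.

In $\omega$ the set $A$ contains $\langle p,p\rangle$. Hence equality of the
weights requires $q=1$ and $|X|+2p-1=1$, which is the stated case. In that case
$A=\{\langle1,1\rangle\}$ and $B=\emptyset$, so the weights are equal. Now apply
Lemma~\ref{lem:compare}.
\end{proof}

The smallest swap, $0110\to1001$, moves a single edge. Its effect on $\rho$ was
determined in~\cite{ZJWYZ}, and it appears as a local move for counting
matchings in~\cite{KR}. Rearranging a Ferrers diagram along its antidiagonals
is also familiar from rook theory~\cite{FS}.

Following~\cite{WGGY}, call a creation word \emph{nonregular} if it begins with
$0110$, and \emph{regular} otherwise. Since $1001Y$ and $0001Y$ define the same
graph, the equality case of Lemma~\ref{lem:swap} gives the following.

\begin{corollary}\label{cor:regular}
The nonregular word $0110Y$ and the regular word $0001Y$ have the same number
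of edges and the same spectral radius. Thus one is $Q$-maximal if and only if
the other is.
\end{corollary}

\section{Structural properties}\label{sec:structure}

Here we state the three facts on which the theorems rest. Their proofs are
given in Section~\ref{sec:proofs}. A one-block is \emph{inner} if it is not the
last block of the word. It is \emph{short} if it has length one, and
\emph{long} otherwise.

The first lemma says that a long inner block outnumbers the zeros around it.

\begin{lemma}\label{lem:majority}
In a regular $Q$-maximal creation word, every factor that begins and ends with
$0$ and contains $11$ has more ones than zeros.
\end{lemma}

The second limits the blocks of length one. A \emph{defect} is an occurrence of
$010$ or $101$ that does not include the last letter of the word.

\begin{lemma}\label{lem:defects}
Every $Q$-maximal creation word, regular or not, has
\begin{enumerate}[label=\textup{(\roman*)}]
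\item no two disjoint defects;
\item at most one short inner one-block.
\end{enumerate}
\end{lemma}

The third is needed only for Theorem~\ref{thm:main1}. Two long one-blocks are
\emph{successive} if no long one-block lies between them.

\begin{lemma}\label{lem:gap}
In a regular $Q$-maximal creation word, two successive long inner one-blocks
are separated by exactly one letter.
\end{lemma}

\section{Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main1}}

\begin{proof}
By Lemma~\ref{lem:threshold}, $G$ has a creation word $\omega$. Let $k$ be its
character, so that $\omega$ has $k-1$ inner one-blocks.

\smallskip\noindent\textbf{Case 1. $\omega$ is regular.}
Each short inner block is the middle of a defect $010$. By
Lemma~\ref{lem:gap}, each pair of successive long inner blocks gives a defect
$101$ in the middle of a factor $11011$. These defects are pairwise disjoint,
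and there are at least $k-2$ of them. Lemma~\ref{lem:defects}(i) gives $k\le3$.
Note also that $\omega$ has a defect if $k=3$.

\smallskip\noindent\textbf{Case 2. $\omega=0110Y$.}
By Corollary~\ref{cor:regular}, Case~1 applies to $\widehat\omega=0001Y$. The
character of $\widehat\omega$ is $k$ if $Y$ begins with $0$, and $k-1$ if $Y$
begins with $1$. So if $k\ge4$, then $Y$ begins with $1$ and $\widehat\omega$
has character three. In particular, $\widehat\omega$ has a defect.

The word $\widehat\omega$ now begins with $0001^\beta0$ for some $\beta\ge2$,
and Lemma~\ref{lem:majority} gives $\beta\ge5$. Its defect therefore avoids the
first five letters, and so is also a defect of $\omega$. But $\omega$ begins
with $01101$, which contains another defect. This contradicts
Lemma~\ref{lem:defects}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

\begin{proof}
By Lemma~\ref{lem:threshold} and Corollary~\ref{cor:regular}, there is a
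regular $Q$-maximal creation word. Let $\omega$ be any such word, with $b$
ones.

Suppose that $\omega$ has a long inner one-block. Applying
Lemma~\ref{lem:majority} to $\omega$ without its last block gives $b-1>n-b$, so
$b\ge n/2+1$. The ones and the first zero form a clique, and every other zero
has a neighbour. Hence
\[
 m\ge\binom{b+1}2+n-b-1=\binom b2+n-1\ge\frac{n^2+10n-8}8,
\]
contrary to the hypothesis.

Thus all inner one-blocks are short, and by Lemma~\ref{lem:defects}(ii) there is
at most one. So $\omega=0^{j'}1\,0^{j-j'}1^{n-j-1}$ with $1\le j'\le j\le n-1$,
which is the word of $S_{n,m}$. By Corollary~\ref{cor:regular}, a nonregular
$Q$-maximal word exists exactly when $\omega$ begins with $0001$, that is, when
$j'=3$. It is then $0110\,0^{j-3}1^{n-j-1}$, the word of $S^\triangle_{n,m}$.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:structure}}\label{sec:proofs}

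Every competitor below is a word with the same length and the same number of
edges as the given $Q$-maximal word. By Lemma~\ref{lem:compare}, it cannot have
larger total weight.

\subsection{Proof of Lemma~\ref{lem:majority}}

\begin{proof}
Suppose that the factor has at least as many zeros as ones. Its walk runs from
height $0$ to a height $h\ge0$, and its first and last steps go up. We claim
that some point between two consecutive down-steps has a height that the walk
attains both earlier and later.

If the walk goes below $0$, take the point just before its first visit to $-1$.
If it goes above $h$, take the point just after its last visit to $h+1$. If it
stays in $[0,h]$, take the middle of any factor $11$. This proves the claim.

The part of the walk from the previous visit to this height up to the chosen
point is a hill. The part from there to the next visit is a valley. Since the
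word is regular, swapping them strictly increases $\rho$ by
Lemma~\ref{lem:swap}, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:defects}}

\begin{proof}
(i) Changing $01$ to $10$ deletes the edge between these two letters, and the
reverse change adds it. No label changes. In a defect $010$ with labels
$j,i,j+1$ we can therefore delete $(i,j)$ or add $(i,j+1)$. In a defect $101$
with labels $i+1,j,i$ we can delete $(i,j)$ or add $(i+1,j)$. By \ref{W1}, every
defect offers a removable cell $e$ and an addable cell $f$ with $w(f)>w(e)$.

Suppose that two disjoint defects offer $e,f$ and $e',f'$. We can exchange $e$
for $f'$, or $e'$ for $f$. The two changes in weight have a positive sum, so one
of them is positive, a contradiction.

(ii) By (i), two short inner blocks would lie in a factor $01010$, with labels
$j,i+1,j+1,i,j+2$, say. Replacing it by $10001$ exchanges $(i+1,j)$ for
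$(i,j+2)$. This increases the weight, because
$w(i+1,j)\le w(i,j+1)<w(i,j+2)$ by \ref{W2} and \ref{W1}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gap}}

\begin{proof}
Suppose not, and take the leftmost pair of blocks for which the statement
fails. It gives a factor
\[
 0\,1^\beta\,Z\,1^\gamma\,0,\qquad \beta,\gamma\ge2,
\]
where $Z$ begins and ends with $0$, does not contain $11$, and has $\alpha\ge2$
zeros. By Lemma~\ref{lem:defects}(ii), $Z$ has $\delta\le1$ ones.
Lemma~\ref{lem:majority}, applied to $01^\beta Z$ and to $Z1^\gamma0$, gives
\begin{equation}\label{eq:long}
 \beta,\gamma\ge\alpha+1\ge3 .
\end{equation}
Let $j$ be the label of the last zero of $Z$, and let $i$ be the label of the
one that follows it. Put
\[
 L=\lambda-i,\qquad R=\lambda-j+2 .
\]
The zeros of $Z$ are the columns $j-\alpha+1,\dots,j$, whose lengths lie between
$i$ and $i+\delta$. The first of them has length $i+\delta$ and the last has
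length $i$. The neighbouring columns $j-\alpha$ and $j+1$ have lengths
$i+\delta+\beta$ and $i-\gamma\ge1$. In particular, $i\ge\alpha+2$.

\smallskip\noindent\textbf{Step 1. $R\ge\alpha+3$ and $L<3R$.}
Lemma~\ref{lem:lower}, applied to $(i,j)$, gives $R\ge i+1\ge\alpha+3$.

Next, let $(i_0,j_0)$ be the edge between the first letter of the first long
one-block and the zero just before it. Lemma~\ref{lem:defects}(ii) gives
$i_0\ge b-1$. The prefix of the word that ends with $Z$ has $b-i$ ones and $j-b$
zeros, so $i+j\le2b-1$ by Lemma~\ref{lem:majority}. Hence $2i_0\ge i+j-1$.

By the choice of the pair, the zeros between the first long one-block and
$1^\beta$ are the middles of disjoint defects $101$. So there is at most one
such zero, and $j_0\ge j-\alpha-1\ge j-i+1$. Lemma~\ref{lem:lower} now gives
\[
 2\lambda\ge2i_0+2j_0-2\ge3j-i-1,
 \qquad\text{so}\qquad 3R-L=2\lambda-3j+i+6>0 .
\]

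\smallskip\noindent\textbf{Step 2. Splitting $Z$.}
We claim that, for positive integers $r,s,\tau$,
\begin{equation}\label{eq:split}
 r+s=\alpha,\quad \tau s\le\beta,\quad \tau r\le\gamma
 \qquad\Longrightarrow\qquad L\ge\tau(R+s).
\end{equation}
Lengthen each of the first $r$ columns of $Z$ by $\tau s$, and shorten each of
the last $s$ by $\tau r$. This preserves \eqref{eq:columns} and the number of
edges. Let $L'\le L$ be $\lambda$ minus the original length of the $r$th column
of $Z$. Earlier columns were at least as long as this one, and later columns
were at most as long. So by \ref{W1} the added cells weigh at least as much as
the first of the rectangles
\[
 [L'-\tau s,L']\times[R+s,R+\alpha],\qquad [L',L'+\tau r]\times[R,R+s],
\]
and the deleted cells weigh at most as much as the second. Both rectangles have
$\tau rs$ cells. Maximality and \ref{W3} therefore give
\[
 0\le(L'-\tau s)(R+\alpha)-(L'+\tau r)R=\alpha\bigl(L'-\tau(R+s)\bigr),
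\]
which proves \eqref{eq:split}.

If $\beta+\gamma\ge3\alpha+2$, then the positive integers
$\lfloor\beta/3\rfloor$ and $\lfloor\gamma/3\rfloor$ have sum at least $\alpha$.
Then \eqref{eq:split} applies with $\tau=3$ and suitable $r,s$, contrary to
Step~1. Thus $\beta+\gamma\le3\alpha+1$, and \eqref{eq:long} gives
\begin{equation}\label{eq:short}
 \beta,\gamma\le2\alpha .
\end{equation}
Now take $\tau=2$, $s=\lfloor(\beta-1)/2\rfloor$ and $r=\alpha-s$. By
\eqref{eq:long} and \eqref{eq:short}, we have $1\le s\le\alpha-1$ and
$2r\le2\alpha-\beta+2\le\gamma$. So \eqref{eq:split} gives $L\ge2R+\beta-2$, and
hence
\begin{equation}\label{eq:K}
 K:=L-\delta-\beta\ge2R-3 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Moving part of a column across $Z$.}
Let $h=\min\{\beta,\gamma\}\ge3$ and $d=\max\{\beta,\gamma\}+\delta$, so that
$d\le2\alpha+1$. Shorten column $j-\alpha$ by $h$ and lengthen column $j+1$ by
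$h$. This again preserves \eqref{eq:columns} and the number of edges. The
deleted cells and the added cells form, respectively, the rectangles
\[
 [K,K+h]\times[R+\alpha,R+\alpha+1],\qquad [K+d,K+d+h]\times[R-1,R].
\]
From \eqref{eq:K} and $R\ge\alpha+3$ we get
\begin{align*}
 d(R-1)&\le(2\alpha+1)(R-1)<(\alpha+1)(2R-3)\le(\alpha+1)K,\\
 dR&<(\alpha+1)\,2R\le(\alpha+1)(K+h).
\end{align*}
These two inequalities can be rewritten as
\[
 (K+d)(R-1)<K(R+\alpha),\qquad (K+d+h)R<(K+h)(R+\alpha+1).
\]
Multiplying them and using \ref{W3}, we see that the added rectangle is heavier
than the deleted one. This contradicts maximality and completes the proof.
\end{proof}

\end{document}
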